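\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\si{\sigma}
\def\ze{\zeta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}

\begin{document}
\title{Connection Formulae for the Mutual Information of Two Balls in the Free Scalar Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum mutual information $\I$ of two disjoint balls is found exactly for the free massless scalar field in every space dimension $d\ge2$. It is expressed through $\tau$-functions of the sixth Painlev\'e equation with explicit monodromy data. A connection formula and a Schlesinger transformation then give its behavior as the conformal distance $L$ between the balls tends to zero:
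$$
\I=\frac{k_2}L-2\mathcal F+o(1)\quad(d=2),\qquad
\I=\frac{k_3}{L^2}-\frac{1+o(1)}{45}\ln\frac1L\quad(d=3).
$$
Here $\mathcal F$ is the free energy of the field on the three-sphere. This proves, for the free scalar field, the prediction of Casini, Huerta, Myers and Yale.
\end{abstract}

\section{Introduction}

We study the vacuum correlations between two balls for the free massless real scalar field in $d\ge2$ space dimensions. For an open set $A\subset\mathbb R^d$, let $V_A$ be the real space of Cauchy data $w=(f,g)$ with $f,g\in C_c^\infty(A)$. With the scalar product of $L^2(\mathbb R^d)$, put
\begin{equation}
G(w,w')=(f,|\nabla|f')+(g,|\nabla|^{-1}g'),\qquad
\Omega(w,w')=(f,g')-(g,f').
\end{equation}
The Weyl operators obey $W(w)W(w')=e^{-i\Omega(w,w')}W(w+w')$, and the vacuum is the state $\omega(W(w))=e^{-G(w,w)/2}$. The \emph{mutual information} of disjoint sets $A$ and $B$ is Araki's relative entropy
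\begin{equation}
\I=S(\omega_{A\cup B}\,\|\,\omega_A\otimes\omega_B),
\end{equation}
where $\omega_A$ is the restriction of $\omega$ to the Weyl algebra of $V_A$. No cutoff enters this definition.

Let $A$ and $B$ be balls of radii $R_A$, $R_B$ whose centers are at distance $D>R_A+R_B$. By conformal invariance, $\I$ depends only on the number $L>0$, or $t\in(0,1)$, given by
\begin{equation}\label{eq:L}
\cosh L=\frac{D^2-R_A^2-R_B^2}{2R_AR_B},\qquad t=\tanh^2\frac L2.
\end{equation}
An equivalent configuration is $A=\{|x|<R_1\}$, $B=\{|x|>R_2\}$ with $L=\ln(R_2/R_1)$. We address two problems.

(1) \emph{Determine the function $\I(L)$.} Its expansion at large $L$ was studied with the replica method by Cardy~\cite{C} and by Ag\'on and Faulkner~\cite{AF}. At finite $L$ there are lattice computations~\cite{NN}.

(2) \emph{Show that $\I(L)$ contains the universal constants of the theory.} The entropic argument for the $F$-theorem~\cite{CH5} uses the constant term in the entropy of a disc, which is a divergent quantity. Casini, Huerta, Myers and Yale~\cite{CHMY} proposed to define this constant through $\I$. They argued on physical grounds that, for $d=2$ and $R_{1,2}=R\mp\varepsilon/2$, the constant term of $\I$ as $\varepsilon\to0$ is $-2\mathcal F$, where $\mathcal F$ is the free energy on $S^3$. For $d=3$ one expects instead a logarithm whose coefficient is twice the anomaly value $-1/90$ of~\cite{CH4}. As far as we know, neither prediction has been proved for any quantum field theory.

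Much more is known for $d=1$. Longo and Xu~\cite{LX} computed the mutual information of free fermions rigorously. Casini and Huerta~\cite{CH1,CH2} expressed the entropy of an interval for a massive field through the fifth Painlev\'e equation, and Arias and Fondevila~\cite{ArF} recently obtained the corresponding modular Hamiltonian. The chiral current on two intervals was solved in~\cite{ACHP}; it describes the lowest angular momentum of our problem for $d=3$, see~\cite{ACHM}. In general, each angular momentum gives a massive field on the hyperbolic plane. Correlators of branch-point fields on that plane obey isomonodromy equations~\cite{NT,PBT}, so the sixth Painlev\'e equation $(P_6)$ is to be expected here.

Our guiding idea comes from the work of Andreev and Kitaev~\cite{AK} on the fifth Painlev\'e equation. They label a transcendent by the monodromy data of a linear system and use this label to connect its behaviors at two singular points. They move between different formal monodromies by Schlesinger transformations, which preserve the data. In our problem the distance between the balls is the deformation parameter, and raising the angular momentum is a Schlesinger transformation.

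Our results go beyond the earlier ones in three respects. First, the formula for $\I$ holds for all $d\ge2$ and all $L$, and is proved from the definition of relative entropy. Second, the connection formula is uniform in the angular momentum. This is needed because all angular momenta up to about $1/L$ contribute as $L\to0$. Third, the Schlesinger transformation converts the sum over angular momenta into a linear differential equation for $\I(L)$. The area term solves the homogeneous equation, and the universal term can be read off from the right-hand side.

Section~\ref{sec:mon} introduces the linear problem, and Section~\ref{sec:res} states the results. They are proved in Sections~\ref{sec:der1}--\ref{sec:zero} and Appendix~\ref{sec:schl}. Section~\ref{sec:comp} compares them with known formulae.

\section{The Monodromy Data}\label{sec:mon}

Let $\nu\ge0$ and $\si,\la\in\mathbb R$. The formal monodromies are
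\begin{equation}\label{eq:theta}
\theta_1=-\theta_4=\nu+i\si,\qquad\theta_2=-\theta_3=\nu-i\si .
\end{equation}
Take real points $a_4<a_3<a_1<a_2$, write $a_{ij}=a_i-a_j$, and put
$$
\Ga_1=(a_1,a_2),\quad\Ga_2=(a_4,a_3),\quad
\rho(x)=\prod_{j=1}^4|x-a_j|^{\theta_j},\quad
t=\frac{a_{13}a_{24}}{a_{14}a_{23}} .
$$
Let $\LL$ be the trace class operator on $L^2(\Ga_1)\oplus L^2(\Ga_2)$ with zero diagonal blocks and
$$
\LL(x,z)=\frac{\la}{\rho(z)(z-x)},\qquad
\LL(z,x)=\frac{\la\rho(x)}{z-x},\qquad x\in\Ga_1,\ z\in\Ga_2 .
$$
Denote by $\K$ the restriction of $\LL^2$ to $L^2(\Ga_1)$, and set $\tau=\det(1-\LL)=\det(1-\K)$. With $x_{n+1}=x_1$,
\begin{gather}
\tr\K^n=\la^{2n}\int_{\Ga_1^n\times\Ga_2^n}\prod_{j=1}^n
\frac{\rho(x_j)\,dx_j\,dz_j}{\rho(z_j)(z_j-x_j)(z_j-x_{j+1})},\label{eq:traces}\\
\tau=\sum_{n\ge0}\frac{(-\la^2)^n}{n!^2}\int_{\Ga_1^n\times\Ga_2^n}
\det\Big[\frac1{z_j-x_k}\Big]^2\prod_{j=1}^n\frac{\rho(x_j)}{\rho(z_j)}\,dx_j\,dz_j.\label{eq:series}
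\end{gather}
Since $\sum\theta_j=0$, the integrals \eqref{eq:traces} are invariant under real M\"obius maps, including those which send a point of $\overline{\Ga}_2$ to infinity. Thus $\tau$ depends on the points $a_j$ only through $t$. After rescaling $\Ga_1$ and $\Ga_2$ to fixed intervals, Hadamard's inequality shows that \eqref{eq:series} is jointly analytic in $t\in(0,1)$, $\la\in\mathbb C$ and $\Re\nu>-1$.

If $\tau\ne0$, the equations
\begin{equation}\label{eq:uv}
u(\xi)=\binom10+\la\int_{\Ga_2}\frac{v(z)\,dz}{\rho(z)(z-\xi)},\qquad
v(\xi)=\binom01+\la\int_{\Ga_1}\frac{u(x)\rho(x)\,dx}{\xi-x}
\end{equation}
have a unique solution. The matrix $Y=(u,v)$ equals the identity at infinity. Its jumps are $v_+-v_-=-2\pi i\la\rho u$ on $\Ga_1$ and $u_+-u_-=2\pi i\la v/\rho$ on $\Ga_2$. For $\nu>2$ it is continuously differentiable in $\xi$ and $a_j$ up to the cuts, endpoints included, and $\det Y=1$.

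Continue $\rho$ analytically from $(a_3,a_1)$ to both half-planes, and put $\Psi=Y\rho^{\si_3/2}$ with $\si_3=\diag(1,-1)$. Then $\Psi_+=\Psi_-J_k$ on $\Ga_k$, where
\begin{equation}\label{eq:J}
J_1=\begin{pmatrix}e^{-\pi i\theta_1}&-2\pi i\la\\0&e^{\pi i\theta_1}\end{pmatrix},\qquad
J_2=\begin{pmatrix}e^{\pi i\theta_3}&0\\2\pi i\la&e^{-\pi i\theta_3}\end{pmatrix},
\end{equation}
and $\Psi_+=\Psi_-e^{-2\pi i\nu\si_3}$ outside $[a_4,a_2]$. These matrices are the \emph{monodromy data}. They do not depend on $t$. The field theory selects the value
\begin{equation}\label{eq:lambda}
\la=\frac{\cosh\pi\si}\pi,
\end{equation}
for which $\tr(J_1J_2^{-1})=-2$. This is the $P_6$ counterpart of the logarithmic case in \cite[Section~7]{AK}. For this $\la$ we write $\tau=\tau_\nu(\si,t)$ and
\begin{equation}\label{eq:notation}
F_\nu=\ln\tau_\nu,\qquad\ze=\ze_\nu=t(1-t)\frac{\partial F_\nu}{\partial t},\qquad
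b=\nu^2+\si^2,\qquad\ga=\si^2+\frac14 .
\end{equation}

\section{Results}\label{sec:res}

In this section $\si\in\mathbb R$, $0<t<1$ and $\nu\in\{0,\frac12,1,\frac32,\dots\}$. In dimension $d$, sums run over $\nu=\ell+\frac d2-1$, $\ell=0,1,\dots$, and $N_\nu$ is the dimension of the space of spherical harmonics of degree $\ell$ on $S^{d-1}$.

\begin{theorem}\label{th:I}
One has $0<\tau_\nu<1$. For every $d\ge2$ and $L>0$ the mutual information of two balls is finite, and
\begin{equation}\label{eq:I}
\I(L)=-\frac\pi4\int_{-\infty}^\infty\sum_\nu N_\nu
\ln\tau_\nu\Big(\si,\tanh^2\frac L2\Big)\,\frac{d\si}{\cosh^2\pi\si}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:P6}
With the prime denoting $d/dt$, the function $\ze=\ze_\nu$ satisfies
\begin{equation}\label{eq:P6}
\big(t(1-t)\ze''\big)^2+4\ze'\Big[\big(\ze+(1-t)\ze'\big)\big(t\ze'-\ze+\si^2\big)-\nu^2(t\ze'-\ze)\Big]=0 .
\end{equation}
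For $\nu\ge1$,
\begin{equation}\label{eq:rec}
b^2\,\frac{\tau_{\nu+1}\tau_{\nu-1}}{\tau_\nu^2}=\Big(b-\frac\ze{1-t}\Big)^2+\frac{4\nu^2t\ze'}{1-t}.
\end{equation}
\end{theorem}

\begin{remark}
Up to adding a linear function of $t$ to $\ze$, Equation~\eqref{eq:P6} is the Jimbo--Miwa form of $P_6$~\cite{JM} with parameters \eqref{eq:theta}. By \eqref{eq:rec}, the functions $\tau_0,\tau_1$ generate all terms of \eqref{eq:I} for even $d$, and $\tau_{1/2},\tau_{3/2}$ do so for odd $d$.
\end{remark}

\begin{theorem}\label{th:conn}
The function $\ze_\nu$ decreases on $(0,1)$. As $t\to1$,
\begin{equation}\label{eq:at1}
\ze_\nu=(2\nu+1)\,C_\nu(1-t)^{2\nu+1}\big(1+\OO(1-t)\big),\qquad
C_\nu=\frac{\cosh^2\pi\si\,|\Ga(\nu+1+i\si)|^4}{\pi^2\,\Ga(2\nu+2)^2}.
\end{equation}
For fixed $\si$, and uniformly in $\nu$,
\begin{equation}\label{eq:at0}
\ze_\nu\to\si^2+\frac14,\qquad t\ze_\nu'\to0\qquad\text{as }(1+\nu)^2t\to0 .
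\end{equation}
\end{theorem}

\begin{theorem}\label{th:short}
There are constants $k_2,k_3>0$ such that, as $L\to0$,
\begin{align}
\I(L)&=\frac{k_2}L-2\mathcal F+o(1),\qquad
\mathcal F=\frac{\ln2}8-\frac{3\ze_R(3)}{16\pi^2},&&\text{if }d=2,\label{eq:d2}\\
\I(L)&=\frac{k_3}{L^2}-\frac1{45}\ln\frac1L+o\Big(\ln\frac1L\Big),&&\text{if }d=3.\label{eq:d3}
\end{align}
Here $\ze_R$ is the Riemann zeta function.
\end{theorem}

\begin{remark}
The number $\mathcal F$ is the free energy of the conformal scalar field on $S^3$~\cite{KPS}. For $R_{1,2}=R\mp\varepsilon/2$ one has $1/L=R/\varepsilon+\OO(\varepsilon/R)$, so \eqref{eq:d2} is the prediction of \cite{CHMY} for this field. We do not evaluate $k_2$ and $k_3$ in closed form, and we do not treat the limit $L\to0$ for $d\ge4$.
\end{remark}

\section{Derivation I}\label{sec:der1}

Here we prove \eqref{eq:I}, the inequalities $0<\tau_\nu<1$, and \eqref{eq:at1}. The finiteness of $\I$ is shown in Subsection~\ref{sub:bounds}.

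\subsection{Entropy as an integral of determinants}

Extend $G$ and $\Omega$ sesquilinearly to complex Cauchy data. The forms $G\pm i\Omega$ are nonnegative, so
$$
H_\si=G-i\tanh(\pi\si)\,\Omega
$$
is a scalar product equivalent to $G$. In its completion, let $\Theta$ be the orthogonal projection of the closure of $V_B\otimes\mathbb C$ into the closure of $V_A\otimes\mathbb C$.

\begin{lemma}\label{lem:entropy}
With $-\ln\det(1-\Theta^*\Theta)=\sum_{n\ge1}\tr(\Theta^*\Theta)^n/n\in[0,\infty]$,
\begin{equation}\label{eq:Idet}
\I=-\frac\pi4\int_{-\infty}^\infty\ln\det(1-\Theta^*\Theta)\,\frac{d\si}{\cosh^2\pi\si}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a symplectic subspace of dimension $2n$, on which $G$ has symplectic eigenvalues $\mu_j\ge1$. The entropy of the Gaussian state on this subspace is~\cite{HSH}
$$
\sum_j\Big(\frac{\mu_j+1}2\ln\frac{\mu_j+1}2-\frac{\mu_j-1}2\ln\frac{\mu_j-1}2\Big)
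=n(1-\ln2)+\frac14\int_{-1}^1\ln\prod_j(\mu_j^2-s^2)\,ds .
$$
The product equals $\det(G-is\Omega)/\det\Omega$. Apply this to finite-dimensional symplectic subspaces of $V_A$ and $V_B$ and to their sum, and put $s=\tanh\pi\si$. The ratio of the three Gram determinants is $\det(1-\Theta^*\Theta)$ with $\Theta$ compressed to these subspaces. This proves \eqref{eq:Idet} for them.

By Kosaki's variational formula~\cite{K}, relative entropy is the supremum of its values on any directed family of unital subalgebras with dense union. Every finite-dimensional subspace of $V_A$ or $V_B$ lies in a symplectic one. We can therefore choose increasing sequences of symplectic subspaces which realize the supremum and have dense unions. The Schatten norms of the compressions increase to those of $\Theta$, and monotone convergence completes the proof.
\end{proof}

A representation of the entropy of this kind was used in~\cite{CH2}.

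\subsection{Separation of the angular variables}

A M\"obius map of $\mathbb R^d$ acts on $f$ and $g$ with the conformal weights $(d-1)/2$ and $(d+1)/2$. It preserves $\Omega$. It preserves the second term of $G$, which is a Riesz energy \cite[Chapter~4]{LL}, and by duality also the first. Removing one point from $B$ does not change the closure of $V_B$. We may thus take
$$
A=\{|x|<1\},\qquad B=\{|x|>1/q\},\qquad q=e^{-L}.
$$

Consider data of the form $\mathcal Y(x)(f(r),g(r))$, where $r=|x|$ and $\mathcal Y$ is a real homogeneous harmonic polynomial of degree $\ell$, normalized on the unit sphere. Orthogonal harmonics give subspaces orthogonal for $G$ and $\Omega$. Hence $\Theta$ is a direct sum of operators $\Theta_\nu$, each repeated $N_\nu$ times. Put $h=\nu+\frac12$ and
$$
j(z)=z^{-\nu}J_\nu(z)=\sum_k j_kz^{2k},\qquad
\Phi(p)=\int_0^1\big(pf(r)+ig(r)\big)j(pr)\,r^{2h}dr=\sum_n\Phi_np^n,
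$$
where $J_\nu$ is the Bessel function. By the Paley--Wiener theorem, complex data in $A$ correspond exactly to the functions $\Phi(p)=\int\phi(z)e^{ipz}dz$ with $\phi\in C_c^\infty(-1,1)$. By Plancherel's theorem,
\begin{equation}\label{eq:Qpm}
(G\pm i\Omega)(w,w)=\int_0^\infty|\Phi(\pm p)|^2p^{2\nu}dp
=\Ga(2h)\iint\frac{\overline{\phi(z)}\phi(z')\,dz\,dz'}{(0\pm i(z-z'))^{2h}}.
\end{equation}

We parametrize the data in $B$ by data $w'=(f',g')$ in $A$ through the inversion
$$
w'_B=\big(q^{-h}r^{-2h}f'(1/qr),\ q^{-h-1}r^{-2h-2}g'(1/qr)\big),
$$
which preserves $H_\si$. Put $c_n=\Ga(2h+n)/n!$ and $e_n=n!^2c_n$. For $r<r'$, the kernels of $|\nabla|^{-1}$ and $|\nabla|$ with respect to $r^{2h}dr$ are
$$
\sum_ke_{2k}\,j_k^2\,r^{2k}r'^{-2h-2k}\qquad\text{and}\qquad
-\sum_ke_{2k+1}\,j_k^2\,r^{2k}r'^{-2h-2k-2}.
$$
The first series is the Weber--Schafheitlin integral $\int_0^\infty j(pr)j(pr')p^{2\nu}dp$ \cite[\S13.4]{W}, simplified by the duplication formula. The second follows on applying $-\Delta$ in $r'$. Since $\Omega$ vanishes between $V_A$ and $V_B$, termwise integration gives
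\begin{equation}\label{eq:cross}
H_\si(w,w'_B)=\sum_n(-1)^nq^{h+n}e_n\overline{\Phi_n}\Phi'_n
=\sum_n(-1)^nq^{h+n}c_n\overline{\int\phi z^ndz}\int\phi'z^ndz .
\end{equation}
Here $\Phi'$ and $\phi'$ correspond to $w'$.

\subsection{Reduction to the Cauchy kernel}

The forms \eqref{eq:Qpm} are diagonalized by the conformal flow of the ball~\cite{HL}. Put $z=\tanh(\vartheta/2)$ and
$$
E_s(z)=(1-z^2)^{-h}e^{is\vartheta}=\sum_nP_n(s)z^n,\qquad
d\mu(s)=\frac{4^h}{2\pi}|\Ga(h+is)|^2ds .
$$
We use the classical integral $\int e^{is\vartheta}d\mu=\Ga(2h)\cosh^{-2h}(\vartheta/2)$, valid for $|\Im\vartheta|<\pi$. For real $\vartheta$ it gives
\begin{equation}\label{eq:gen}
\int\overline{E_s(z)}E_s(z')\,d\mu(s)=\Ga(2h)(1-zz')^{-2h}=\sum_nc_n(zz')^n .
\end{equation}
So the polynomials $P_n$ are orthogonal in $L^2(\mu)$, with $\|P_n\|^2=c_n$. They are complete because $\mu$ decays exponentially. Also $\overline{P_n(s)}=P_n(-s)=(-1)^nP_n(s)$.

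Put $\tilde\phi(s)=\int\phi E_s\,dz$. By \eqref{eq:gen}, $(P_n,\tilde\phi)_\mu=c_n\int\phi z^ndz$. The boundary values $\Im\vartheta\to\mp\pi$ of the same integral show that \eqref{eq:Qpm} equals $\int e^{\pm\pi s}|\tilde\phi|^2d\mu$. Therefore
$$
H_\si(w,w)=\int\frac{|\tilde\phi|^2}{m_\si}\,d\mu,\qquad
H_\si(w,w'_B)=(\tilde\phi,\Pi\mathcal D\tilde\phi')_\mu,\qquad
m_\si(s)=\frac{\cosh\pi\si}{\cosh\pi(s-\si)},
$$
where $\mathcal DP_n=q^{h+n}P_n$ and $\Pi$ is the reflection $s\to-s$. The functions $\tilde\phi$ are all Fourier transforms of $C_c^\infty(\mathbb R)$. They are dense in $L^2(\mu/m_\si)$, since this weight grows at most polynomially. Hence $\Theta_\nu$ is unitarily equivalent to the trace class operator $m_\si^{1/2}\Pi\mathcal Dm_\si^{1/2}$ on $L^2(\mu)$, and
\begin{equation}\label{eq:SS}
\tr(\Theta_\nu^*\Theta_\nu)^n=\tr(S_\si S_{-\si})^n,\qquad S_\si=\mathcal D^{1/2}m_\si\mathcal D^{1/2}.
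\end{equation}

For $\psi\in L^2(\mu)$ and $|z|<1$, put $(U\psi)(z)=\int E_s(z)\psi(s)\,d\mu$. Then $U\overline{P_n}=c_nz^n$, so $(U\mathcal D^{1/2}\psi)(z)=q^{h/2}(U\psi)(kz)$ with $k=\sqrt q$. Multiplication by $m_\si$ acts on $(1-z^2)^hU\psi$ as convolution in $\vartheta$ with
\begin{equation}\label{eq:mcheck}
\check m_\si(\vartheta)=\frac{\la e^{i\si\vartheta}}{2\cosh(\vartheta/2)},
\end{equation}
where $\la$ is given by \eqref{eq:lambda}. With $\varpi_\si(z)=(1-z)^{\nu+i\si}(1+z)^{\nu-i\si}$, these facts combine into
\begin{equation}\label{eq:US}
(US_\si\psi)(z)=\la q^\nu\int_{-k}^k\frac{\varpi_\si(x/k)}{\varpi_\si(kz)}\,\frac{(U\psi)(x)}{1-zx}\,dx .
\end{equation}

The map $\psi\mapsto U\psi|_{(-k,k)}$ into $L^2(-k,k)$ is trace class. The kernel in \eqref{eq:US} is holomorphic for $|z|<1/k$, so it defines a bounded map back to $L^2(\mu)$. By cyclicity, the traces \eqref{eq:SS} may be computed with these kernels on $L^2(-k,k)$. Replace every second integration variable by its reciprocal. The powers of $q$ cancel, and we obtain \eqref{eq:traces} with
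$$
(a_1,a_2,a_3,a_4)=(k,-k,1/k,-1/k),\qquad\Ga_1=(-k,k),\qquad\Ga_2=\{|z|>1/k\}.
$$
The cross-ratio is $(1-q)^2/(1+q)^2=\tanh^2(L/2)$. Thus
\begin{equation}\label{eq:pos}
\tr\K^n=\tr(\Theta_\nu^*\Theta_\nu)^n>0,\qquad\tau_\nu=\det(1-\Theta_\nu^*\Theta_\nu),
\end{equation}
and Lemma~\ref{lem:entropy} gives \eqref{eq:I}.

If the compact operator $\Theta_\nu$ had norm $1$, the closures of $V_A\otimes\mathbb C$ and $V_B\otimes\mathbb C$ would share a nonzero vector. This is impossible, because they consist of distributions with disjoint supports. Hence $0<\tau_\nu<1$.

Since $2h$ is an integer, $\tau_\nu=\det(1-m_\si\mathcal Dm_{-\si}\mathcal D)$ is holomorphic in $q$ for $|q|<1$. Formula \eqref{eq:US} with $\psi=P_0$ and $z=0$ gives
$$
\tau_\nu=1-q^{2h}\Big(\la\int_{-1}^1\varpi_\si\,dz\Big)^2+\OO(q^{2h+1})
=1-C_\nu(4q)^{2h}+\OO(q^{2h+1}).
$$
As $1-t=4q/(1+q)^2$, this proves \eqref{eq:at1}.

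\section{Derivation II}\label{sec:der2}

Here we prove \eqref{eq:P6}; Equation~\eqref{eq:rec} is proved in Appendix~\ref{sec:schl}. Both hold for arbitrary $\la$. After multiplication by a power of $\tau$ they are analytic in $\nu$ and $\la$, so we may assume that $2<\nu<3$ and that $\la$ is small.

The jumps \eqref{eq:J} are constant. Hence $\Psi_\xi\Psi^{-1}$ and $\Psi_{a_j}\Psi^{-1}$ are rational in $\xi$, and their behavior at the points $a_j$ and $\infty$ gives
\begin{equation}\label{eq:lax}
\Psi_\xi=\sum_j\frac{B_j-\theta_j/2}{\xi-a_j}\,\Psi,\qquad
\Psi_{a_j}=-\frac{B_j-\theta_j/2}{\xi-a_j}\,\Psi,\qquad\sum_jB_j=0 .
\end{equation}
Here $B_j=\theta_jY(a_j)\diag(1,0)Y(a_j)^{-1}$ has rank one and trace $\theta_j$. The compatibility conditions are the Schlesinger equations $\partial_{a_j}B_i=[B_j,B_i]/a_{ji}$, $i\ne j$. Put
$$
X_{ij}=\theta_i\theta_j-\tr B_iB_j .
$$
Then $\sum_{j\ne i}X_{ij}=0$ for each $i$, whence
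\begin{equation}\label{eq:X}
X_{12}=X_{34},\quad X_{13}=X_{24},\quad X_{14}=X_{23},\quad X_{12}+X_{13}+X_{14}=0 .
\end{equation}

\subsection{The logarithmic derivative of $\tau$}

Let $M=Y^{-1}Y_\xi$. The operator $\LL$ is integrable in the sense of~\cite{IIKS}. By the resolvent formula for such operators~\cite{IIKS,D}, the kernel $\mathcal R$ of $(1-\LL)^{-1}\LL$ has the diagonal values $\la\rho M_{21}$ on $\Ga_1$ and $-\la M_{12}/\rho$ on $\Ga_2$. The jump of $M_{11}$ is therefore $2\pi i\mathcal R$ on $\Ga_1$ and $-2\pi i\mathcal R$ on $\Ga_2$. The weight vanishes at $a_1$, and $\partial_{a_1}\ln\rho=-\theta_1/(x-a_1)$. Thus
$$
\partial_{a_1}\ln\tau=\theta_1\Big(\int_{\Ga_1}-\int_{\Ga_2}\Big)\frac{\mathcal R(x,x)}{x-a_1}\,dx=\theta_1M_{11}(a_1).
$$
By \eqref{eq:lax}, $M=\sum_j(Y^{-1}B_jY-\theta_j\diag(1,0))/(\xi-a_j)$. As $\xi\to a_1$, the term $j=1$ tends to $\theta_1[\diag(1,0),M(a_1)]$, which has zero diagonal. Hence $\partial_{a_1}\ln\tau=-\sum_{j\ne1}X_{1j}/a_{1j}$. Using \eqref{eq:X} and
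\begin{equation}\label{eq:dt}
\partial_{a_1}\ln t=\frac1{a_{13}}-\frac1{a_{14}},\qquad
\partial_{a_1}\ln(1-t)=\frac1{a_{12}}-\frac1{a_{14}},
\end{equation}
we find $\ze=-X_{13}-tX_{14}$.

\subsection{The differential equation}

Vary $t$ by moving $a_1$, and let $\delta=\tr([B_1,B_2]B_3)$. The Schlesinger equations, applied to $X_{24}$ and $X_{23}$, and \eqref{eq:dt} give $X_{13}'=-\delta/(1-t)$ and $X_{14}'=\delta/(t(1-t))$. Consequently,
\begin{equation}\label{eq:Xzeta}
X_{14}=-\ze',\quad X_{13}=t\ze'-\ze,\quad X_{12}=\ze+(1-t)\ze',\quad\delta=-t(1-t)\ze''.
\end{equation}
Since the $B_j$ have rank one, the product of $\tr B_1B_2B_3$ and $\tr B_2B_1B_3$ is $\prod_{i<j\le3}(\theta_i\theta_j-X_{ij})$. By the Cayley--Hamilton identity, their sum is $2\theta_1\theta_2\theta_3-\theta_1X_{23}-\theta_2X_{13}-\theta_3X_{12}$. Their difference is $\delta$. With \eqref{eq:theta} and \eqref{eq:X}, this yields
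$$
\delta^2=4X_{14}\big(X_{12}X_{13}+\si^2X_{12}-\nu^2X_{13}\big).
$$
By \eqref{eq:Xzeta}, this is \eqref{eq:P6}.

\section{The Connection Formula}\label{sec:conn}

We return to the assumptions of Section~\ref{sec:res}. A dot denotes $t\,d/dt$, and $C$ denotes absolute constants. Note that $\ga\ge\frac14$ and
\begin{equation}\label{eq:Fint}
-F_\nu(t)=\int_t^1\frac{\ze_\nu(s)\,ds}{s(1-s)}=\sum_{n\ge1}\frac{\tr\K^n}n .
\end{equation}

\subsection{Estimates of the traces}

\begin{lemma}\label{lem:traces}
Put $x_\si=1+2\pi|\si|$ and $\Lambda=-\ln((1+\nu)^2t)$.

{\rm(a)} If $\nu\sqrt t\ge x_\si$, then $|F_\nu|\le e^{-\nu\sqrt t}$. If $1-t\le\frac12e^{-2\pi|\si|}$, then $|F_\nu|\le1$.

{\rm(b)} For fixed $\si$, $\liminf(-F_\nu/\Lambda)\ge\ga$ as $\Lambda\to\infty$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Take $\Ga_1=(t,1)$ and $\Ga_2=(-\infty,0)$. Then
$$
\rho(x)=|x|^{2i\si}\chi(x),\qquad\chi(x)=|1-t/x|^{\nu+i\si}|1-x|^{\nu-i\si},
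$$
with $|\chi|\le1$ on $\Ga_1$ and $|1/\chi|\le1$ on $\Ga_2$. By \eqref{eq:traces},
$$
\tr\K\le\la^2\int_t^1e^{-\nu(x+t/x)}\frac{dx}x\le\la^2\min\Big(2K_0(2\nu\sqrt t),\ \ln\frac1t\Big).
$$
The Bessel function satisfies $K_0(z)\le e^{-z}$ for $z\ge2$. By \eqref{eq:pos}, $|F_\nu|\le2\tr\K$ whenever $\tr\K\le\frac12$. This proves (a).

For (b), put $x_j=e^{\alpha_j}$ and $z_j=-e^{\beta_j}$ in \eqref{eq:traces}. By \eqref{eq:mcheck}, the integrand becomes
$$
\prod_j\check m_\si(\alpha_j-\beta_j)\,\check m_{-\si}(\beta_j-\alpha_{j+1})\,\frac{\chi(x_j)}{\chi(z_j)}.
$$
The window $(1+\nu)t\le|x|\le1/(1+\nu)$ has logarithmic length $\Lambda$. Inside it, $\chi\to1$ uniformly in $\nu$ as the logarithmic distance from the ends grows. The integral of $|\chi|\,dx/x$ over the rest of $\Ga_1$ is at most $2$. Since $\check m_{\pm\si}$ decay exponentially,
$$
\frac{\tr\K^n}\Lambda\to\frac1{2\pi}\int(m_\si m_{-\si})^nds .
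$$
All terms of \eqref{eq:Fint} are positive, so by Fatou's lemma the lower limit in (b) is at least
$$
-\frac1{2\pi}\int\ln(1-m_\si m_{-\si})\,ds
=\frac1{4\pi^2}\int_{-\infty}^\infty\ln\frac{\cosh s+\cosh2\pi\si}{\cosh s-1}\,ds=\ga .\qedhere
$$
\end{proof}

\subsection{Monotonicity and the limit at $t=0$}

Equation~\eqref{eq:P6} has the form $(t(1-t)\ze'')^2=-4\ze'(\ze(b-\ze)+\OO(\ze'))$. By \eqref{eq:at1}, the analytic function $\ze'$ is negative near $t=1$. Let it have a zero of order $n$ in $(0,1)$. The left-hand side vanishes there to order $2n-2$. The right-hand side vanishes to order $n$ if $\ze(b-\ze)\ne0$, and to order at least $2n$ otherwise. Hence $n=2$.

It follows that $\ze$ is positive and decreasing, and that $\dot\ze=-y^2$ for a real analytic function $y$. In these terms \eqref{eq:P6} reads
\begin{equation}\label{eq:y}
(1-t)^2(2\dot y-y)^2=4y^2\big[(1-t)(y^2+\ze-\si^2)+t(\nu^2-\ze)\big]+4t\ze(b-\ze).
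\end{equation}
With $\eta=\dot F_\nu=\ze/(1-t)$ and $T_\nu=\tau_{\nu+1}\tau_{\nu-1}/\tau_\nu^2$, Equation~\eqref{eq:rec} reads
\begin{equation}\label{eq:T}
b^2T_\nu=(b-\eta)^2-\frac{4\nu^2y^2}{1-t}.
\end{equation}

\begin{lemma}\label{lem:limit}
$\ze_\nu(0+)=\ga$. In particular, $0<\ze_\nu\le\ga$ and $\int_0^1y^2dt/t=\ga$.
\end{lemma}

\begin{proof}
Let $\nu\ge1$. Since $T_\nu>0$, the function $b-\eta$ has no zeros. As $\eta\to0$ for $t\to1$, we get $\ze<b(1-t)$. So $z_0=\ze(0+)$ is finite, and $z_0\ge\ga$ by \eqref{eq:Fint} and Lemma~\ref{lem:traces}(b).

Suppose that $z_0>\ga$. Then \eqref{eq:y} gives, for small $t$,
\begin{equation}\label{eq:ineq}
(2\dot y-y)^2\ge y^2+4t\ze(b-\ze)>0 .
\end{equation}
Choose the sign of $y$ so that $2\dot y-y>0$. Then $2\dot y\ge y+|y|\ge0$. As $y^2$ is integrable with respect to $dt/t$, we have $y(0+)=0$ and $y\ge0$. Thus $\dot y\ge y$, so $y=\OO(t)$ and $\ze=z_0+\OO(t^2)$. Together with $\ze<b(1-t)$, this forces $z_0<b$. Now \eqref{eq:ineq} gives $\dot y\ge c\sqrt t$ with $c>0$, which contradicts $y=\OO(t)$. Hence $z_0=\ga$.

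Let $\nu=0$ or $\frac12$. Apply \eqref{eq:T} with index $\nu+1$ along a sequence $t\to0$ on which $y_{\nu+1}\to0$. There $T_{\nu+1}$ has a positive limit, so $F_\nu=2F_{\nu+1}-F_{\nu+2}+\OO(1)\sim\ga\ln t$. Since $\ze_\nu$ is monotone, \eqref{eq:Fint} gives $\ze_\nu(0+)=\ga$.
\end{proof}

\subsection{Bounds uniform in $\nu$}\label{sub:bounds}

By Lemmas~\ref{lem:traces}(a) and \ref{lem:limit},
$$
|F_\nu|\le1+\ga\big(\ln(1/t)+2\pi|\si|+1\big),
$$
and $|F_\nu|\le e^{-\nu\sqrt t}$ for $\nu\ge x_\si/\sqrt t$. So $\sum N_\nu|F_\nu|$ is bounded by a polynomial in $|\si|$, locally uniformly in $t$. Hence $\I<\infty$, and Theorem~\ref{th:I} is proved.

\begin{lemma}\label{lem:bounds}
For $t\le\frac14$,
\begin{gather}
y^2\le5\ga,\qquad|y(t)|^3\le C\ga(1+\nu\sqrt t)\big(\ze(t/4)-\ze(t)\big),\label{eq:ybound}\\
|\ln T_\nu|\le C\ga^2\qquad(\nu\ge1).\label{eq:Tbound}
\end{gather}
\end{lemma}

\begin{proof}
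By Lemma~\ref{lem:limit}, $y^2\le2\ga$ at some $t_1<t$ and at some $t_2\in[\frac14,\frac12]$. If the maximum of $y^2$ on $[t_1,t_2]$ exceeds $2\ga$, then $\dot y=0$ at the maximum point. There \eqref{eq:y} gives $y^2\ge2y^4-4\ga y^2-2\ga^2$, whence $y^2\le5\ga$.

Now \eqref{eq:y} shows that $|y|$ and $|\dot y|$ are at most $c_1=C\ga(1+\nu\sqrt t)$ on $[t/4,t]$. So $|y|\ge|y(t)|/2$ on a subinterval of logarithmic length $|y(t)|/(2c_1)$. Integrating $y^2$ over it gives the second inequality in \eqref{eq:ybound}.

For $\nu\ge1$ we have $\ga\le b$, so \eqref{eq:T} gives $T_\nu\le C$. For the lower bound put $t_0=t/(8\ga)$. There is a point of $[t_0e^{-100\ga},t_0]$ where $y^2\le1/100$. At this point $\eta\le\ga+\frac1{16}$, so $b-\eta\ge\nu^2/2$ and $b^2T_\nu\ge\nu^4/5$. Since $b\le4\ga\nu^2$, we get $T_\nu\ge1/(80\ga^2)$ there. Finally,
$$
|t\,\partial_t\ln T_\nu|=|\eta_{\nu+1}+\eta_{\nu-1}-2\eta_\nu|\le3\ga\qquad\text{on }(0,\tfrac14].
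$$
Integration up to $t$ gives \eqref{eq:Tbound}.
\end{proof}

We can now finish the proof of Theorem~\ref{th:conn}. For the finitely many $\nu<2x_\si$, the first limit in \eqref{eq:at0} is Lemma~\ref{lem:limit}. For the other $\nu$, put $t_1=x_\si^2/\nu^2\le\frac14$. Then $|F_\nu(t_1)|\le1$, and by monotonicity
$$
-F_\nu(t)\le1+\ze_\nu(t)\big(\ln(t_1/t)+1\big),\qquad t<t_1 .
$$
Here $\ln(t_1/t)-\Lambda$ is bounded for fixed $\si$. Lemma~\ref{lem:traces}(b) and $\ze_\nu\le\ga$ give $\ze_\nu\to\ga$ uniformly in $\nu$. Then $t\ze'=-y^2\to0$ uniformly by \eqref{eq:ybound}.

\section{Asymptotic Expansions for $L\to0$}\label{sec:zero}

In this section we prove Theorem~\ref{th:short}. Let $d=2$ or $3$, and let $L\le1$, so that $t<\frac14$.

\subsection{Summation over the angular momentum}

Since $t\,\partial_t=\frac12\sinh L\,\partial_L$,
$$
\kappa_\nu:=-\sinh^2\!L\;\partial_L^2F_\nu=2\eta+\frac{4y^2}{1-t}.
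$$
By Lemma~\ref{lem:bounds}, $0\le2\eta\le\kappa_\nu\le C\ga$. If $\nu\sqrt t\ge4x_\si$, monotonicity and Lemma~\ref{lem:traces}(a) give $\ze(t/4)\le|F_\nu(t/16)|\le e^{-\nu\sqrt t/4}$. With \eqref{eq:ybound} we obtain
\begin{equation}\label{eq:decay}
\kappa_\nu\le C\ga\,e^{-\nu\sqrt t/8}\qquad\text{for }\nu\sqrt t\ge4x_\si .
\end{equation}

Equation~\eqref{eq:T} says that $T_\nu=1+(\eta^2-2\si^2\eta-\nu^2\kappa_\nu)/b^2$. Hence, with an absolute constant in the error term,
\begin{equation}\label{eq:lnT}
\ln T_\nu=-\frac{\kappa_\nu}{\nu^2}+\frac{g_\nu}{\nu^4}+\OO\Big(\frac{\ga^5}{\nu^6}\Big),\qquad
g_\nu=\eta^2-2\si^2\eta+2\si^2\kappa_\nu-\frac{\kappa_\nu^2}2 .
\end{equation}
Indeed, when $\nu^2/\ga$ exceeds a large absolute constant, this is Taylor's formula. For the remaining $\nu\ge1$ it follows from \eqref{eq:Tbound}.

Let $Z=\sum N_\nu F_\nu$. For $d=2$ we have $N_0=1$ and $N_\nu=2$ otherwise; put $W_\nu=\nu^2$. For $d=3$ we have $N_\nu=2\nu$; put $W_\nu=\nu(\nu^2-\frac14)/3$. Since $\ln T_\nu$ is the second difference of $F_\nu$, two summations by parts give $Z=\sum_{\nu\ge1}W_\nu\ln T_\nu$. By \eqref{eq:decay}, the series $\sum N_\nu F_\nu$ may be differentiated twice in $L$. Thus
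\begin{equation}\label{eq:R}
R(\si,L):=Z-\frac{\sinh^2\!L}{d(d-1)}\,\partial_L^2Z
=\sum_{\nu\ge1}W_\nu\ln T_\nu+\frac1{d(d-1)}\sum_\nu N_\nu\kappa_\nu .
\end{equation}
The leading term of \eqref{eq:lnT} cancels against the last sum.

\subsection{The case $d=2$}

Here $R=\frac12\kappa_0+\sum_{\nu\ge1}(\nu^2\ln T_\nu+\kappa_\nu)$. By \eqref{eq:lnT}, the terms are $\OO(\ga^5/\nu^2)$ uniformly in $L$. For fixed $\nu$, Theorem~\ref{th:conn} and \eqref{eq:T} give $\kappa_\nu\to2\ga$ and $T_\nu\to(\nu^2-\frac14)^2/b^2$. Therefore $|R|\le C\ga^5$ and
$$
R(\si,L)\to R_0(\si)=\ga+2\sum_{\nu=1}^\infty\Big(\ga+\nu^2\ln\frac{\nu^2-1/4}{\nu^2+\si^2}\Big).
$$
As a function of $\si^2>-1$, $R_0$ vanishes at $\si^2=-\frac14$, and its derivative is $1+2\sum\si^2/(\nu^2+\si^2)=\pi\si\coth\pi\si$. Hence
$$
R_0(0)=2\pi\int_0^{1/2}s^2\cot\pi s\,ds=\frac{\ln2}2-\frac{7\ze_R(3)}{4\pi^2}.
$$
An integration by parts now gives
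\begin{equation}\label{eq:avg2}
\frac\pi4\int_{-\infty}^\infty\frac{R_0\,d\si}{\cosh^2\pi\si}
=\frac{R_0(0)}2+\pi\int_0^\infty\si^2(\coth\pi\si-1)\,d\si
=\frac{R_0(0)}2+\frac{\ze_R(3)}{2\pi^2}=2\mathcal F .
\end{equation}

\subsection{The case $d=3$}

Now \eqref{eq:lnT} and \eqref{eq:R} give
$$
R=\frac13\sum_{\nu\ge3/2}\frac{g_\nu+\kappa_\nu/4}\nu+\OO(\ga^5),\qquad
|g_\nu+\kappa_\nu/4|\le C\ga\kappa_\nu\le C\ga^2 .
$$
By \eqref{eq:decay}, the terms with $\nu\sqrt t\ge4x_\si$ contribute $\OO(\ga^2)$. It follows that $|R|\le C\ga^5(1+\ln(1/L))$.

Fix $\si$ and a small $\epsilon>0$. The terms with $\nu\sqrt t\ge\epsilon$ have a bounded sum as $L\to0$. In the other terms, Theorem~\ref{th:conn} shows that $(\eta,\kappa_\nu)$ is as close as we wish to $(\ga,2\ga)$ once $\epsilon$ is small. At this point $g_\nu+\kappa_\nu/4=\ga^2$. Therefore
\begin{equation}\label{eq:avg3}
\frac{R(\si,L)}{\ln(1/L)}\to\frac{\ga^2}3,\qquad\text{and}\qquad
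\frac\pi4\int_{-\infty}^\infty\frac{\ga^2}3\,\frac{d\si}{\cosh^2\pi\si}=\frac1{45}.
\end{equation}
In the last step we used that the probability density $\frac\pi2\cosh^{-2}\pi\si$ has second moment $\frac1{12}$ and fourth moment $\frac7{240}$.

\subsection{The equation for $\I(L)$}

Both $Z$ and $R$ are polynomially bounded in $\si$, locally uniformly in $L$. We may therefore integrate \eqref{eq:R} with the weight of \eqref{eq:I}:
\begin{equation}\label{eq:ode}
\I-\frac{\sinh^2\!L}{d(d-1)}\,\frac{d^2\I}{dL^2}=\bar R(L):=-\frac\pi4\int_{-\infty}^\infty\frac{R(\si,L)\,d\si}{\cosh^2\pi\si}.
\end{equation}
By dominated convergence, \eqref{eq:avg2} and \eqref{eq:avg3}, we have $\bar R\to-2\mathcal F$ for $d=2$ and $\bar R\sim-\frac1{45}\ln(1/L)$ for $d=3$.

In the variable $\coth L$, the homogeneous equation is Legendre's equation of degree $d-1$. It has solutions
$$
P(L)=L^{1-d}\big(1+\OO(L^2)\big),\qquad Q(L)\sim\frac{L^d}{2d-1},
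$$
whose Wronskian in $L$ equals $1$. A particular solution of \eqref{eq:ode} is
$$
d(d-1)\Big(P(L)\int_0^L\frac{Q\bar R\,ds}{\sinh^2s}+Q(L)\int_L^1\frac{P\bar R\,ds}{\sinh^2s}\Big).
$$
In both cases it is asymptotic to $\frac{d(d-1)}{2d-1}\big(\frac1{d-1}+\frac1d\big)\bar R=\bar R$. Hence $\I=k_dP+(1+o(1))\bar R$ with a constant $k_d$, which gives \eqref{eq:d2} and \eqref{eq:d3}.

Finally, by Lemma~\ref{lem:traces}(b), for each $\si$ there is $\epsilon>0$ such that $-F_\nu\ge1$ whenever $1+\nu\le\epsilon/L$. So $\liminf(-L^{d-1}Z)>0$, and $k_d>0$ by Fatou's lemma. Theorem~\ref{th:short} is proved.

\section{Comparison with Known Formulae}\label{sec:comp}

The two checks in this section are not used in the proofs.

For large $L$, keep in \eqref{eq:I} only the term $\nu=\frac d2-1$, and replace $-\ln\tau_\nu$ by its leading part $C_\nu(4e^{-L})^{d-1}$. Barnes' first lemma evaluates the integral as
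$$
\frac{\sqrt\pi}4\,\frac{\Ga(d)}{\Ga(d+\frac12)}\,e^{-(d-1)L}.
$$
Since $e^{-L}\sim R_AR_B/D^2$, this is the formula of Ag\'on and Faulkner~\cite{AF}. Its coefficient is $\frac13$ for $d=2$ and $\frac4{15}$ for $d=3$.

For $\nu=\frac12$, Equation~\eqref{eq:P6} is satisfied by the solutions of the Riccati equation $t(1-t)\ze'=-(\ze-\ga(1-t))^2$. The solution with the behavior \eqref{eq:at1} corresponds to
$$
\tau=t^{\ga}\,{}_2F_1\big(\tfrac12+i\si,\tfrac12-i\si;1;1-t\big).
$$
This agrees with the hypergeometric nature of the result of \cite{ACHP} for the chiral current.

\appendix
\section{Appendix: Schlesinger Transformations}\label{sec:schl}

We prove \eqref{eq:rec} under the assumptions of Section~\ref{sec:der2}. That ratios of $\tau$-functions are finite determinants goes back to~\cite{JM}; we derive the case we need directly. Write $\tau[\rho]$ to show the dependence on the weight, and $\langle a,a'\rangle$ for the determinant of two columns.

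Let $r(\xi)=(\xi-\alpha)/(\xi-\beta)$ with nonreal $\alpha,\beta$. Conjugate the operator $\LL$ of the weight $\rho r$ by the function equal to $x-\alpha$ on $\Ga_1$ and to $z-\beta$ on $\Ga_2$. Its two blocks become
$$
\LL(x,z)-\frac\la{\rho(z)(z-\alpha)},\qquad\LL(z,x)-\frac{\la\rho(x)}{\beta-x}.
$$
This is a perturbation of $\LL$ of rank two, and \eqref{eq:uv} gives
\begin{equation}\label{eq:one}
\tau[\rho r]/\tau[\rho]=\langle u(\alpha),v(\beta)\rangle .
\end{equation}
The right-hand side is nonzero for small $\la$. Let $\mathcal P$ be the projection onto $u(\alpha)$ along $v(\beta)$. The columns
$$
\tilde u=\mathcal Pu+(1-\mathcal P)u/r,\qquad\tilde v=r\mathcal Pv+(1-\mathcal P)v
$$
have no poles at $\alpha$ and $\beta$. They have the jumps and the normalization required for the weight $\rho r$, so they solve \eqref{eq:uv} for this weight. This is the Schlesinger transformation. Applying \eqref{eq:one} again, with $\tilde r=(\xi-\tilde\alpha)/(\xi-\tilde\beta)$, we get
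$$
\frac{\tau[\rho r\tilde r]}{\tau[\rho]}
=c\,\langle u(\alpha),v(\beta)\rangle\langle u(\tilde\alpha),v(\tilde\beta)\rangle
+(1-c)\langle u(\alpha),v(\tilde\beta)\rangle\langle u(\tilde\alpha),v(\beta)\rangle,
\quad c=\frac{r(\tilde\beta)}{r(\tilde\alpha)}.
$$

Let $(\alpha,\tilde\alpha,\beta,\tilde\beta)$ tend vertically to $(a_1,a_2,a_3,a_4)$ or to $(a_3,a_4,a_1,a_2)$. The limits can be taken in \eqref{eq:series}. They replace $\nu$ by $\nu+1$ or $\nu-1$, up to an overall sign of the weight, which does not affect $\tau$. In both cases $c\to1/(1-t)$. With $u_j=u(a_j)$ and $v_j=v(a_j)$, we obtain
$$
\frac{\tau_{\nu\pm1}}{\tau_\nu}=\frac{s_\pm-t\tilde s_\pm}{1-t},
$$
where
\begin{align*}
s_+&=\langle u_1,v_3\rangle\langle u_2,v_4\rangle,&\tilde s_+&=\langle u_1,v_4\rangle\langle u_2,v_3\rangle,\\
s_-&=\langle u_3,v_1\rangle\langle u_4,v_2\rangle,&\tilde s_-&=\langle u_4,v_1\rangle\langle u_3,v_2\rangle .
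\end{align*}
The definition of $X_{ij}$ and Pl\"ucker's relation give
\begin{gather*}
\langle u_i,v_j\rangle\langle u_j,v_i\rangle=1-\frac{X_{ij}}{\theta_i\theta_j},\qquad
\langle u_i,u_j\rangle\langle v_i,v_j\rangle=\frac{X_{ij}}{\theta_i\theta_j},\\
s_+-\tilde s_+=\langle u_1,u_2\rangle\langle v_3,v_4\rangle,\qquad
s_--\tilde s_-=\langle u_3,u_4\rangle\langle v_1,v_2\rangle .
\end{gather*}
By \eqref{eq:theta} and \eqref{eq:X}, it follows that
\begin{gather*}
b^2s_+s_-=(b+X_{13})^2,\qquad b^2\tilde s_+\tilde s_-=(b-X_{14})^2+4\nu^2X_{14},\\
b^2(s_+-\tilde s_+)(s_--\tilde s_-)=(X_{13}+X_{14})^2 .
\end{gather*}
Insert these expressions into the identity
$$
(s_+-t\tilde s_+)(s_--t\tilde s_-)=(1-t)(s_+s_--t\tilde s_+\tilde s_-)+t(s_+-\tilde s_+)(s_--\tilde s_-).
$$
The result is
$$
b^2(1-t)^2\,\frac{\tau_{\nu+1}\tau_{\nu-1}}{\tau_\nu^2}
=\big(b(1-t)+X_{13}+tX_{14}\big)^2-4\nu^2t(1-t)X_{14}.
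$$
By \eqref{eq:Xzeta}, this is \eqref{eq:rec}.

\end{document}
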